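\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Waves at the Cauchy horizon: a short proof]{A short proof of the regularity of linear waves at the Cauchy horizon of cosmological black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hintz and Vasy proved that scalar waves on Reissner--Nordstr\"om--de Sitter and slowly rotating Kerr--de Sitter spacetimes approach a constant at an exponential rate $\alpha$, uniformly up to the Cauchy horizon, and are conormal there relative to $H^{1/2+\alpha/\kappa_1-0}$, where $\kappa_1$ is the surface gravity. We give a short proof of the full theorem. Its input is the earlier theory of resonances in the black hole exterior. Near the Cauchy horizon it uses one weighted energy estimate, a first order differential inequality, and Taylor's formula. This part needs no microlocal analysis, no extension of the spacetime, and no hidden symmetry.
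\end{abstract}

\maketitle

\section{Introduction}
\label{SecIntro}

We study scalar waves inside Reissner--Nordstr\"om--de Sitter and Kerr--de Sitter black holes of spacetime dimension $n+2\geq4$. These have a Cauchy horizon, an event horizon and a cosmological horizon, at radii $r_1<r_2<r_3$. Initial data are given on a spacelike hypersurface $\Sigma$ crossing the last two, and they determine the wave on a domain $D$ which reaches down to $r=r_1$. Decay is measured by a time coordinate $t$ which is regular at all three horizons; it is called $t_0$ in \cite{HV}. See \S\ref{SubsecSetup} for the definitions.

Near the exterior region $r_2\leq r\leq r_3$, waves have long been known to decay exponentially to constants. This goes back to S\'a Barreto--Zworski \cite{SZ}, Bony--H\"afner \cite{BH} and Dyatlov \cite{DyQNM,DyExt}. Vasy \cite{Vasy} gave a general theory which is stable under perturbations, using the estimates at the trapped set of Wunsch--Zworski \cite{WZ}; see also \cite{DyGap}. Building on these results, Hintz and Vasy reached the Cauchy horizon. Our aim is to give a simpler proof of their theorem.

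\begin{thm}[{\cite[Theorem~1.1]{HV}}]
\label{ThmMain}
Let $g$ be a non-degenerate Reissner--Nordstr\"om--de Sitter metric with $Q\neq0$, or a non-degenerate Kerr--de Sitter metric whose angular momentum is small and non-zero, in dimension $n+2\geq 4$. There is $\alpha>0$, depending only on $g$, with the following property. Every solution of $\Box_gu=0$ on $D$ with smooth Cauchy data on $\Sigma$ can be written as $u=u_0+u'$, where $u_0\in\C$ and
\begin{equation}
\label{EqMain}
\begin{gathered}
|V_1\cdots V_l\,u'|\leq Ce^{-\alpha t}\quad\text{on }D,\\
V_1\cdots V_l\,u'\in e^{-\alpha t}H^s(D)\quad\text{for all }s<\tfrac12+\tfrac{\alpha}{\kappa_1}.
\end{gathered}
\end{equation}
Here $l\geq0$, the $V_i$ are any smooth stationary vector fields tangent to $r=r_1$, and $\kappa_1$ is the surface gravity of the Cauchy horizon. The functions $V_1\cdots V_l\,u'$ extend continuously to $r=r_1$.

For $(\Box_g-m^2)u=0$ with small $m>0$, the same holds with $u_0=0$ and with $\alpha$ depending also on $m$.
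\end{thm}

In fact \eqref{EqMain} holds for \emph{every} rate $\alpha>0$ at which $u'$ decays near the exterior region, however large $\alpha/\kappa_1$ is; see Theorem~\ref{ThmInterior}.

The proof in \cite{HV} attaches an artificial exterior region behind the Cauchy horizon and adds complex absorption. It then develops a Fredholm theory on Sobolev spaces of variable order and propagates module regularity through a radial set. We use none of this. We do use the resonance expansion in the exterior, stated as Theorem~\ref{ThmResonances}. This result is microlocal, and the works that establish it are also inputs of \cite{HV}, but it does not involve the Cauchy horizon.

The closest work is that of Hintz and Klein \cite[Proposition~III.3]{HK}. From exterior decay they derive pointwise bounds for all derivatives near compact pieces of the Cauchy horizon in four dimensions, with exponent $\min(\alpha/\kappa_1,1)$. They sketch two proofs. The first simplifies \cite{HV} but keeps the artificial extension and the absorption; the second is more direct. Like them, we treat the interior separately from the exterior, an idea proposed in \cite{HV} and carried out for Kerr in \cite{HKerr}. The plan of bounding tangential derivatives first and then integrating in $r$ is standard for Fuchsian equations, and we claim no novelty for it, in particular not relative to \cite{HK}. Energies weighted by a function of $r-r_1$ were used at Cauchy horizons by Franzen \cite{Franzen}, Luk--Sbierski \cite{LS} and Costa--Franzen \cite{CF}. Our energy is closest to the one Petersen \cite{Petersen} used, at all Sobolev orders, to solve away from a compact Cauchy horizon. The shift of a coefficient under transversal differentiation, which we use in \S\ref{SubsecConormal}, is familiar from the red-shift commutation of Dafermos--Rodnianski \cite{DR}.

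What makes the proof short is that, in suitable coordinates, one energy estimate for $e^{\alpha t}u'$ already gives the boundedness of all tangential derivatives, uniformly in $t$. There is no rough bound to be improved afterwards, and the Carter operator is not needed.

\subsection{Geometric setup}
\label{SubsecSetup}

The metric $g$ has signature $(+,-,\dots,-)$, its dual is $G$, and $\Box_g=-\dv\nabla$. We write the equation as $Pu=0$, where
\[
P=\dv\nabla+m^2,\qquad m\geq0.
\]
Fix $r_-\in(r_1,r_2)$ close to $r_2$ and $r_+>r_3$ close to $r_3$, and put
\[
M=\R_t\times[r_1,r_+]\times\Sph^n,\qquad X=[r_-,r_+]\times\Sph^n,\qquad \Omega=[0,\infty)_t\times X.
\]
Stationary means invariant under translations in $t$. Let $(s_1,s_2,s_3)=(1,-1,1)$ and $x_j=s_j(r-r_j)$. We check in \S\S\ref{SubsecRNdS} and \ref{SubsecKdS} that our metrics have the following properties.
\begin{enumerate}
\item[(G1)] The metric is smooth on $M$, stationary, and invariant under a (possibly trivial) torus of rotations of $\Sph^n$. The covector $dt$ is future timelike over $X$. So are $-dr$ for $r_1<r<r_2$ and $dr$ for $r>r_3$.
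\item[(G2)] For $j=1,2,3$ there are a Killing field $K_j=\pa_t+R_j$, with $R_j$ in the Lie algebra of the torus, a torus-invariant function $f_j>0$ on $\Sph^n$, and a constant $\kappa_j>0$, such that
\[
\nabla x_j=f_jK_j\ \text{ at }x_j=0,\qquad G(dx_j,dx_j)=2\kappa_jf_jx_j+\cO(x_j^2).
\]
\end{enumerate}
Property (G2) says that $r=r_j$ is a Killing horizon with surface gravity $\kappa_j$.

Let $\Sigma=\{0\}\times X$, and let $D\supset\Omega$ be its future domain of dependence in $M\cap\{r>r_1\}$. By (G1) and (G2), $d(t+Ar)$ is past timelike on $r_1\leq r\leq r_-$ when $A$ is large. Hence $D$ contains every point with $r>r_1$ and $t$ larger than a fixed constant. Sobolev spaces are those of the product metric $dt^2+dr^2+d\omega^2$; on subsets they are defined by restriction, and $H^\infty=\bigcap_sH^s$. The conclusion \eqref{EqMain} is unaffected if $t$ and the angles of rotation are shifted by smooth functions of $r\in[r_1,r_+]$.

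\subsection{Strategy of the proof}

Put $x=r-r_1$, $\beta=\alpha/\kappa_1$ and $v=e^{\alpha t}u'$. Inside the black hole we use $x$ as the time variable and $Y=\R_t\times\Sph^n$ as space. Near $x=0$ the equation reads
\[
(x\pa_x+1-\beta+\text{skew-adjoint}+\cO(x))\,\pa_xv+Lv=0,
\]
with $L$ elliptic on $Y$. The energy $x\|\pa_xv\|^2+(Lv,v)$ gives $\|\pa_xv\|\lesssim x^{\min(\beta,1/2)-1}$ in every Sobolev norm on $Y$. This is integrable because $\beta>0$, so $v$ is bounded. From then on $Lv$ can be treated as a source term, and integration in $x$ gives $\|\pa_x^kv\|\lesssim1+x^{\beta-k-0}$. These bounds imply \eqref{EqMain}.

We carry this out in \S\ref{SecRNdS}, using only (G1) and (G2) in the interior. For Kerr--de Sitter space it then suffices to verify these two properties, which we do in \S\ref{SecKdS}. Appendix~\ref{SecSobolev} converts the bounds on $\pa_x^kv$ into Sobolev regularity.

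\section{Reissner--Nordstr\"om--de Sitter space}
\label{SecRNdS}

\subsection{Construction of the spacetime}
\label{SubsecRNdS}

For $M_\bullet,\lambda>0$, the metric is
\begin{equation}
\label{EqRNdS}
g=\mu\,d\tilde t^2-\mu^{-1}dr^2-r^2d\omega^2,\qquad
\mu=1-\frac{2M_\bullet}{r^{n-1}}+\frac{Q^2}{r^{2n-2}}-\lambda r^2.
\end{equation}
It is non-degenerate if $\mu$ has three simple positive roots $r_1<r_2<r_3$; then $\mu'(r_j)$ has sign $-s_j$. Choose a smooth function $\chi(r)$ with $\chi(r_j)=s_j$ which is affine on $[r_-,r_+]$. With $t=\tilde t-\int\chi\mu^{-1}dr$, we have
\[
G=-\mu\,\pa_r^2+2\chi\,\pa_t\pa_r+\frac{1-\chi^2}{\mu}\,\pa_t^2-r^{-2}\pa_\omega^2 .
\]
This is smooth and non-degenerate on $M$, and $(1-\chi^2)/\mu>0$ on $[r_-,r_+]$. Properties (G1) and (G2) follow, with $K_j=\pa_t$, $f_j=1$ and $\kappa_j=|\mu'(r_j)|/2$. For $Q=0$, when $\mu$ has two simple positive roots $r_2<r_3$, the same formula gives the Schwarzschild--de Sitter metric on $\R\times X$.

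\subsection{Asymptotics near the exterior region}
\label{SubsecExterior}

The material of this subsection is known. A \emph{mode} of frequency $\sigma\in\C$ is a non-zero solution of $Pu=0$ of the form $e^{-i\sigma t}\sum_{k=0}^dt^ka_k$ with $a_k\in\CI(X)$. Let $\cM_\alpha$ be the span of the modes with $\Im\sigma\geq-\alpha$. Apart from textbook facts, the following is the only analytic result that we quote.

\begin{thm}[Resonance expansion \cite{Vasy,WZ,DyGap,HVSemi}]
\label{ThmResonances}
Let $g_0$ be a metric \eqref{EqRNdS} on $\R\times X$, with $Q=0$ allowed. Suppose that $r^{-2}\mu$ has exactly one critical point in $(r_2,r_3)$, and that it is non-degenerate. There is $\alpha_0>0$ such that the following holds for all stationary $g$ close to $g_0$ in $\CI$, all small $m\geq0$, and $0<\alpha\leq\alpha_0$.
\begin{enumerate}
\item The space $\cM_\alpha$ is finite-dimensional. If no mode has $\Im\sigma=-\alpha$, then every smooth solution of $Pu=0$ on $\Omega$ lies in $\cM_\alpha+e^{-\alpha t}H^\infty(\Omega)$.
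\item Suppose that for $(g,m)=(g_0,0)$ no mode has $\Im\sigma=-\alpha$ and $\dim\cM_\alpha=1$. Then the same is true for $(g,m)$ near $(g_0,0)$, and $\cM_\alpha$ is spanned by $e^{-i\sigma t}a$, with $(\sigma,a)\in\C\times\CI(X)$ depending continuously on $(g,m)$.
\end{enumerate}
\end{thm}

This is the theory of \cite[\S\S2--3]{Vasy}, with spacelike boundaries as in \cite[\S\S2--3]{HVSemi}; for the perturbation statement see also \cite[\S5.1]{HVStab}. That theory is formulated under dynamical hypotheses. Those at the horizons are verified for a class of static metrics containing \eqref{EqRNdS} in \cite[\S2]{HVForms}. Those on trapping are verified in all dimensions in \cite[\S2]{HTensor}, by a computation which uses only the stated property of $r^{-2}\mu$.

\begin{prop}
\label{PropExterior}
Let $g_0$ be a non-degenerate Reissner--Nordstr\"om--de Sitter or Schwarzschild--de Sitter metric. Let $g$ satisfy \textup{(G1)} and \textup{(G2)} and be sufficiently close to $g_0$ on $\R\times X$, and let $m\geq0$ be small. There is $\alpha>0$ such that every smooth solution of $Pu=0$ on $\Omega$ satisfies $u-u_0\in e^{-\alpha t}H^\infty(\Omega)$ for some $u_0\in\C$, with $u_0=0$ if $m>0$.
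\end{prop}

\begin{proof}
For $g_0$ we have
\[
(r^{-2}\mu)'=-2r^{-3}\bigl(1-(n+1)M_\bullet z+nQ^2z^2\bigr),\qquad z=r^{1-n}.
\]
By Rolle's theorem this vanishes in $(r_2,r_3)$, and also in $(r_1,r_2)$ if $Q\neq0$. That accounts for all roots of the polynomial in $z$, with multiplicity. So Theorem~\ref{ThmResonances} applies.

Take first $(g,m)=(g_0,0)$, and let $u=e^{-i\sigma t}a$ solve $Pu=0$ with $\Im\sigma\geq0$. The $\pa_t$-energy of $u$ in $r_2\leq r\leq r_3$ is a non-negative multiple of $e^{2t\Im\sigma}$. Its derivative is minus the flux of $|\pa_tu|^2$ through the two horizons. If $\sigma\neq0$, it follows that $a=0$ at $r_2$ and $r_3$. If $\sigma=0$, integration by parts gives
\[
\int_{r_2}^{r_3}\!\int_{\Sph^n}\bigl(\mu|\pa_ra|^2+r^{-2}|\nabla_\omega a|^2\bigr)r^n\,d\omega\,dr=0,
\]
so the same holds after we subtract a constant from $a$. Each spherical harmonic component of $a$ solves an ODE with regular singular points $r_2,r_3$, and the exponents at $r_j$ are $0$ and $i\sigma/\kappa_j$. Neither has positive real part, so a smooth solution vanishing at $r_2$ and $r_3$ is zero. Hence $u$ is constant.

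Next we record an identity valid for all $g$ and $m$ under consideration. Write $|dg|=|dt|\,\nu$ and $\nu=|dr|\,\nu'$, and define, at fixed $t$,
\[
J(u)=\int_{r_2<r<r_3}G(dt,du)\,\nu+\sum_{j=2,3}\int_{r=r_j}f_ju\,\nu'.
\]
Integrate $Pu=0$ over $r_2<r<r_3$. By (G2) the boundary terms are $\int f_jK_ju\,\nu'$, and $R_j$ drops out by rotation invariance. Thus
\begin{equation}
\label{EqFlux}
\frac{d}{dt}J(u)=-m^2\int_{r_2<r<r_3}u\,\nu.
\end{equation}
Since $J(1)>0$, there is no solution $t+a$ with $a\in\CI(X)$ when $m=0$. The leading coefficient of a mode defines a mode of degree $d=0$, and at $\sigma=0$ the degree can be lowered by applying $\pa_t$. So for $(g_0,0)$, all modes with $\Im\sigma\geq0$ are constant. By finite-dimensionality, $\cM_\alpha=\C$ for some $\alpha>0$.

For $(g,m)$ near $(g_0,0)$, the space $\cM_\alpha$ is therefore spanned by one mode $u=e^{-i\sigma t}a$, with $(\sigma,a)$ near $(0,1)$. If $m=0$, this mode is the constant. If $m>0$, then \eqref{EqFlux} gives $i\sigma=m^2\int a\,\nu\big/J(u)|_{t=0}$. The quotient is close to $\int\nu/J(1)>0$, so $\Im\sigma<0$. We apply part (1) of Theorem~\ref{ThmResonances} and, if $m>0$, decrease $\alpha$ below $-\Im\sigma$.
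\end{proof}

\subsection{The equation in the black hole interior}
\label{SubsecInterior}

From now on $g$ is any metric satisfying (G1) and (G2), and $m\geq0$, $\alpha>0$ are arbitrary. Let $u'$ be a smooth function on $D$ with
\begin{equation}
\label{EqHyp}
Pu'=0,\qquad u'|_\Omega\in e^{-\alpha t}H^\infty(\Omega).
\end{equation}

Recall that $Y=\R_t\times\Sph^n$. The Cauchy data of $e^{\alpha t}u'$ on $\{r=r_-,\ t\geq0\}$ lie in $H^\infty$ by the trace theorem. Extend them to elements of $H^\infty(Y)$. The operator $e^{\alpha t}Pe^{-\alpha t}$ is stationary, and it is strictly hyperbolic with respect to $r$ on compact subintervals of $(r_1,r_-]$. The standard theory of the Cauchy problem \cite[Chapter~XXIII]{Ho} gives a solution
\begin{equation}
\label{Eqv}
v\in\CI\bigl((r_1,r_-];H^\infty(Y)\bigr),\qquad P(e^{-\alpha t}v)=0,
\end{equation}
with these data. Every past-inextendible causal curve from $D\cap\{r<r_-\}$ crosses $\{r=r_-,\ t\geq0\}$. Hence $v=e^{\alpha t}u'$ on $D\cap\{r\leq r_-\}$, and it remains to study $v$ as $r\to r_1$.

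Write $x,K,f,\kappa$ for $x_1,K_1,f_1,\kappa_1$, and put $\beta=\alpha/\kappa$. At $x=0$ we have $g(K,K)=0$ and $g(\pa_x,K)=1/f$, so $\pa_x+AK$ is timelike there for a large constant $A$. Replace the coordinate $y\in Y$ by $\exp(-AxK)y$. This shifts $t$ and the angles of rotation by multiples of $x$ and leaves $K$ unchanged, and the new $\pa_x$ is the old $\pa_x+AK$. We may therefore assume that \emph{$\pa_x$ is timelike for $0\leq x\leq x_0$}, for some small $x_0\in(0,1)$.

Call an operator \emph{tangential} if it is a stationary differential operator on $Y$ with real coefficients depending smoothly on $x\in[0,x_0]$.

\begin{lemma}
\label{LemmaNormal}
There are tangential operators $B$ of order $1$ and $L$ of order $2$, the latter with positive definite principal symbol $\ell$, such that
\begin{equation}
\label{EqModel}
\bigl(x\pa_x+1-\beta+\kappa^{-1}K+xB\bigr)\pa_xv+Lv=0.
\end{equation}
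\end{lemma}

\begin{proof}
In coordinates $(x,y^i)$,
\[
P=G^{xx}\pa_x^2+\bigl(2G^{xi}\pa_i+\dv\nabla x\bigr)\pa_x+G^{ij}\pa_i\pa_j+(\text{tangential, of order}\leq1).
\]
By (G2), $G^{xx}=xh$ with $h>0$ smooth. At $x=0$ we have $h=2\kappa f$ and $G^{xi}\pa_i=fK$. Write $\nabla x=fK+xZ$ with $Z$ smooth, so that $Zx=h$. As $K$ is Killing and $Kf=0$, the field $fK$ is divergence free, and so $\dv\nabla x=h$ at $x=0$. Therefore
\[
h^{-1}P=\bigl(x\pa_x+1+\kappa^{-1}K+xB\bigr)\pa_x+L .
\]
Non-zero covectors annihilating the timelike vector $\pa_x$ are spacelike, so $\ell=-h^{-1}(G^{ij})$ is positive definite. Conjugation by $e^{\alpha t}$ replaces $K$ by $K-\alpha$ and changes $B$ and $L$ only in their lower order terms.
\end{proof}

\subsection{Boundedness up to the Cauchy horizon}
\label{SubsecEnergy}

Let $S=1-\pa_t^2-\Delta_{\Sph^n}\geq1$. Give $H^N(Y)$ the inner product $(w_1,w_2)_N=\langle S^{N/2}w_1,S^{N/2}w_2\rangle_{L^2(Y)}$ and the corresponding norm $\|\cdot\|_N$. It suffices to prove estimates for even $N\geq0$, in which case $S^{N/2}$ is a differential operator. Constants may depend on $N$ but not on $x$.

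The vector field $K$ generates isometries of $Y$. Also, $B+B^*$ has order $0$ and $[S^{N/2},B]$ has order $N$. Hence
\begin{equation}
\label{EqSkew}
\bigl|\Re\bigl((\kappa^{-1}K+xB)w,w\bigr)_N\bigr|\leq Cx\|w\|_N^2 .
\end{equation}
Let $L_0$ be the symmetric operator with quadratic form $\int_Y\bigl(\ell(dw,d\bar w)+|w|^2\bigr)$. Then $L_N=S^{-N/2}L_0S^{N/2}$ is symmetric for $(\cdot,\cdot)_N$, and
\begin{equation}
\label{EqLN}
\begin{gathered}
(L_Nw,w)_N\geq c\|w\|_{N+1}^2,\qquad |((\pa_xL_N)w,w)_N|\leq C\|w\|_{N+1}^2,\\
\|(L-L_N)w\|_N\leq C\|w\|_{N+1},
\end{gathered}
\end{equation}
with $c>0$. The last bound holds because $S^{N/2}L-L_0S^{N/2}$ has order $N+1$.

\begin{prop}
\label{PropEnergy}
Let $\theta=\min(\beta,\frac12)$. For every $N$ and $0<x\leq x_0$,
\[
\|\pa_xv(x)\|_N\leq Cx^{\theta-1},\qquad \|v(x)\|_N\leq C.
\]
\end{prop}

\begin{proof}
Let $E(x)=x\|\pa_xv\|_N^2+(L_Nv,v)_N$. By \eqref{EqModel}--\eqref{EqLN},
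\begin{align*}
\pa_xE&=\|\pa_xv\|_N^2+2\Re(x\pa_x^2v+L_Nv,\pa_xv)_N+((\pa_xL_N)v,v)_N\\
&=(2\beta-1)\|\pa_xv\|_N^2+\cO\bigl(x\|\pa_xv\|_N^2+\|v\|_{N+1}\|\pa_xv\|_N+\|v\|_{N+1}^2\bigr)\\
&\geq-\Bigl(\frac{1-2\theta}{x}+\frac{C}{\sqrt x}\Bigr)E .
\end{align*}
So $x^{1-2\theta}e^{2C\sqrt x}E(x)$ is non-decreasing, and is bounded by its value at $x_0$, which is finite by \eqref{Eqv}. This gives the first estimate. Since $\theta>0$, the second follows by integration from $x_0$.
\end{proof}

Note that commuting with $S^{N/2}$ affects only the constant in front of the integrable term $x^{-1/2}$. This is why we need no operator that commutes exactly with $P$.

\subsection{Conormal regularity at the Cauchy horizon}
\label{SubsecConormal}

\begin{prop}
\label{PropConormal}
Let $0<\gamma<\beta$ and $p_k=\min(0,\gamma-k)$. Then
\begin{equation}
\label{EqConormal}
\|\pa_x^kv(x)\|_N\leq C_{kN}\,x^{p_k}\qquad\text{for all }k,N\geq0,\ \ 0<x\leq x_0.
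\end{equation}
\end{prop}

\begin{proof}
We use induction on $k$, for all $N$ at once. The case $k=0$ is Proposition~\ref{PropEnergy}. For $k\geq1$, applying $\pa_x^{k-1}$ to \eqref{EqModel} gives
\[
\bigl(x\pa_x+k-\beta+\kappa^{-1}K+xB\bigr)\pa_x^kv=F,
\]
where $F$ is a sum of tangential operators applied to $\pa_x^jv$ with $j<k$. Since $p_j\geq p_k$, the inductive hypothesis gives $\|F\|_N\leq Cx^{p_k}$. Pair the equation with $\pa_x^kv$ and use \eqref{EqSkew}. The locally Lipschitz function $q=\|\pa_x^kv\|_N$ then satisfies $x\pa_xq+(k-\beta+Cx)q\geq-\|F\|_N$ almost everywhere. Hence
\[
\pa_x\bigl(e^{Cx}x^{k-\beta}q\bigr)\geq-C'x^{k-\beta+p_k-1}.
\]
Now $k-\beta+p_k\leq\gamma-\beta<0$. Integration from $x$ to $x_0$ therefore gives $x^{k-\beta}q(x)\leq C''x^{k-\beta+p_k}$, which is \eqref{EqConormal}.
\end{proof}

\begin{thm}
\label{ThmInterior}
Suppose $g$ satisfies \textup{(G1)} and \textup{(G2)}, and $u'$ satisfies \eqref{EqHyp} for some $m\geq0$ and $\alpha>0$. Then \eqref{EqMain} holds with this $\alpha$, and all $V_1\cdots V_l\,u'$ extend continuously to $r=r_1$.
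\end{thm}

\begin{proof}
On $D\cap\{x\geq x_0/2\}$ we have $e^{\alpha t}u'\in H^\infty$ by \eqref{EqHyp} and \eqref{Eqv}, and Sobolev embedding gives the pointwise bounds.

In $x\leq x_0$, fix $\gamma\in(0,\beta)$. The class of functions satisfying \eqref{EqConormal} is preserved by tangential operators, because $p_k$ is non-increasing. It is preserved by $x\pa_x$, because $\pa_x^kx\pa_x=x\pa_x^{k+1}+k\pa_x^k$ and $1+p_{k+1}\geq p_k$. Each $e^{\alpha t}V_ie^{-\alpha t}$ is built from these operators. So $e^{\alpha t}V_1\cdots V_l\,u'$ is the restriction of a function $w$ satisfying \eqref{EqConormal}.

Since $p_1>-1$, we have $w\in\mathcal C^0([0,x_0];H^N(Y))$ for all $N$. By Sobolev embedding on $Y$, the function $w$ is bounded and continuous on $[0,x_0]\times Y$. By Lemma~\ref{LemmaSobolev}, it lies in $H^s$ for $s<\frac12+\gamma$. Finally, $\gamma<\beta=\alpha/\kappa_1$ was arbitrary.
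\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} for Reissner--Nordstr\"om--de Sitter space]
Proposition~\ref{PropExterior}, with $g=g_0$, provides $\alpha$ and $u_0$. Since $Pu_0=0$, the function $u'=u-u_0$ satisfies \eqref{EqHyp}. Apply Theorem~\ref{ThmInterior}.
\end{proof}

\section{Kerr--de Sitter space}
\label{SecKdS}

\subsection{Construction of the spacetime}
\label{SubsecKdS}

In Boyer--Lindquist coordinates the dual metric has the form
\begin{equation}
\label{EqKdS}
\rho^2G=\mu^{-1}W^2-\mu\,\pa_r^2-\Theta,\qquad W=w_0(r)\pa_{\tilde t}+\sum_{i\geq1}w_i(r)\pa_{\tilde\phi_i}.
\end{equation}
Here $\mu=\mu(r)$, the functions $\rho^2$ and $w_0$ are positive, and the $\pa_{\tilde\phi_i}$ generate a torus of rotations. The symmetric tensor $\Theta$ is tangent to the level sets of $r$. All these objects are invariant under $\pa_{\tilde t}$ and the torus, and are smooth across the roots of $\mu$.

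In four dimensions \cite[\S6]{Vasy}, with $b=1+\lambda a^2$ and $c=1+\lambda a^2\cos^2\vartheta$, they are
\begin{gather*}
\mu=(r^2+a^2)(1-\lambda r^2)-2M_\bullet r,\qquad \rho^2=r^2+a^2\cos^2\vartheta,\\
W=b\bigl((r^2+a^2)\pa_{\tilde t}+a\pa_{\tilde\phi}\bigr),\qquad
\Theta=\frac{b^2}{c\sin^2\vartheta}\bigl(a\sin^2\vartheta\,\pa_{\tilde t}+\pa_{\tilde\phi}\bigr)^2+c\,\pa_\vartheta^2 .
\end{gather*}
In higher dimensions we take the metrics of Gibbons, L\"u, Page and Pope \cite{GLPP}, with rotation parameters $a=(a_i)$. In their notation, $\rho^2=U$ and $\mu=V-2M_\bullet$. Their Kerr--Schild coordinates differ from the Boyer--Lindquist ones by shifts with $r$-derivatives $\pm w_i/\mu$. This defines $W$, and the smoothness of the metric in Kerr--Schild coordinates gives that of $\Theta$.

Non-degeneracy means that the three largest roots $r_1<r_2<r_3$ of $\mu$ are positive and simple. With $\chi$ as in \S\ref{SubsecRNdS}, put
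\[
t=\tilde t-\int\chi w_0\mu^{-1}\,dr,\qquad \phi_i=\tilde\phi_i-\int\chi w_i\mu^{-1}\,dr .
\]
This replaces $\pa_r$ in \eqref{EqKdS} by $\pa_r-\chi\mu^{-1}W$, so
\begin{equation}
\label{EqKdSExt}
\rho^2G=-\mu\,\pa_r^2+2\chi W\pa_r+\frac{1-\chi^2}{\mu}\,W^2-\Theta ,
\end{equation}
which is smooth on $M$. In particular $\rho^2\nabla r=-\mu\,\pa_r+\chi W$. Thus (G2) holds with
\[
K_j=\frac{W}{w_0},\qquad f_j=\frac{w_0}{\rho^2},\qquad \kappa_j=\frac{|\mu'|}{2w_0},\qquad\text{all evaluated at }r=r_j .
\]

Fix $M_\bullet$ and $\lambda$ so that the metric $g_0$ with $a=0$ is a non-degenerate Schwarzschild--de Sitter metric, and choose $r_\pm$ for $g_0$. By \eqref{EqKdSExt}, $g\to g_0$ in $\CI$ on $\R\times X$ as $a\to0$. After a smooth shift of $t$ if necessary, $dt$ is timelike over $X$ for $g_0$, and hence for $g$ when $a$ is small. The rest of (G1) follows from the formula for $\nabla r$.

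\subsection{Results for scalar waves}

\begin{proof}[Proof of Theorem~\ref{ThmMain} for Kerr--de Sitter space]
For small $a$ and $m$, Proposition~\ref{PropExterior} applies to $g$ and provides $\alpha$ and $u_0$. Apply Theorem~\ref{ThmInterior} to $u'=u-u_0$.
\end{proof}

\begin{rmk}
Theorem~\ref{ThmInterior} has no smallness assumption. Hintz \cite[Theorem~1.4]{HMode}, using \cite{PV}, has recently obtained the conclusion of Proposition~\ref{PropExterior} on all subextremal four-dimensional Kerr--de Sitter spacetimes, for $0\leq m^2\leq3\sqrt2\,\lambda$. With that preprint as input, the same argument gives Theorem~\ref{ThmMain} in this whole range, provided $a\neq0$.
\end{rmk}

\appendix

\section{Sobolev regularity from conormal bounds}
\label{SecSobolev}

The following lemma is proved by a standard approximation argument.

\begin{lemma}
\label{LemmaSobolev}
Let $\gamma>0$ and $I=(0,x_0)$. If $w\in\CI((0,x_0];H^\infty(Y))$ satisfies the bounds \eqref{EqConormal}, then $w\in H^s(I\times Y)$ for $0\leq s<\gamma+\frac12$.
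\end{lemma}

\begin{proof}
Fix an integer $k>\gamma+\frac12$. For $0<\eps\leq x_0$, let $w_\eps=w$ in $x\geq\eps$. In $x<\eps$, let $w_\eps$ be the Taylor polynomial of $w$ in $x$, of degree $k-1$, at $x=\eps$. For $x<\eps$, Taylor's formula gives
\[
\|w(x)-w_\eps(x)\|_0\leq C\int_x^\eps(\xi-x)^{k-1}\xi^{\gamma-k}\,d\xi\leq C\eps^\gamma .
\]
Moreover $\pa_x^kw_\eps=\mathbf 1_{x>\eps}\,\pa_x^kw$ has norm $\cO(\eps^{\gamma+1/2-k})$ in $L^2(I;H^k(Y))$. The lower $x$-derivatives of $w_\eps$ obey the same bound, by integration from $x_0$, where they agree with those of $w$. Thus
\[
\|w-w_\eps\|_{L^2(I\times Y)}\leq C\eps^{\gamma+1/2},\qquad
\|w_\eps\|_{H^k(I\times Y)}\leq C\eps^{\gamma+1/2-k}.
\]
The interpolation inequality $\|\cdot\|_{H^s}\leq C\|\cdot\|_{L^2}^{1-s/k}\|\cdot\|_{H^k}^{s/k}$ now gives
\[
\|w_\eps-w_{\eps/2}\|_{H^s}\leq C\eps^{\gamma+1/2-s}.
\]
This is summable over $\eps=2^{-j}x_0$. So $w_{2^{-j}x_0}$ converges in $H^s$, and its limit is $w$.
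\end{proof}

\end{document}
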